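\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bF{\mathbb{F}}
\def\Fq{\mathbb{F}_q}
\def\Fbar{\overline{\mathbb{F}}_q}
\def\GL{\mathrm{GL}}
\def\PG{\mathrm{PG}}
\def\PGL{\mathrm{PGL}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\title{A short classification of pencils of conics in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Alnajjarine, Lavrauw and Popiel proved that, for $q$ even, $\PGL(3,q)$ has $15$ orbits on pencils of conics in $\PG(2,q)$, or equivalently on solids in $\PG(5,q)$. We give a short elementary proof of this theorem, including their list of representatives. It rests on the fact that, in characteristic~$2$, all forms in a pencil restrict to squares on some line. Ten orbits are then found by linear substitutions, and the other five correspond to the cycle types in $\Sym_4$. The proof needs no stabilisers or orbit sizes, and makes no exception for $q=2$.
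\end{abstract}

\section{Introduction}

Orbit problems for tensors can often be restated in terms of classical projective geometry. The symmetric tensors in $\Fq^3\otimes\Fq^3$, for example, give the space $\PG(5,q)$ of the Veronese surface, and the hyperplanes of this space correspond to the conics of $\PG(2,q)$. A solid is the intersection of two hyperplanes, so to classify solids under $\PGL(3,q)$ is to classify pencils of conics.

For $q$ odd, this was done by Dickson~\cite{dickson} in 1908. Campbell~\cite{campbell} took up the even case in 1927 but did not complete it, and the full list appears without proof in Hirschfeld's book \cite[Theorem~7.31]{hirsch}. The only complete proof that we know of is due to Alnajjarine, Lavrauw and Popiel~\cite{ALP} (see also \cite{thesis}), who give a fuller account of this history. Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem~1.1]{ALP}}]\label{main}
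For every even prime power $q$, the group $\PGL(3,q)$ has exactly $15$ orbits on the pencils of conics in $\PG(2,q)$, and exactly $15$ orbits on the solids of $\PG(5,q)$ under the action described in Section~\ref{pre}. For any choice of parameters satisfying the stated conditions, Table~\ref{reps} contains one representative of each orbit.
\end{theorem}

We separate the orbits by two invariants of a pencil $\cP$. The first is the dimension $d(\cP)$ of the space of squares in $\cP$. The second is the \emph{base type}, which records how the Frobenius map permutes the base points of $\cP$ over the algebraic closure. Their values are listed in Table~\ref{invs}, which gives the following test for equivalence.

\begin{corollary}\label{test}
Two pencils with the same value of $d$ and the same base type lie in the same orbit, unless one lies in $\Omega_1$ and the other in $\Omega_5$.
\end{corollary}

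Several of our ingredients come from earlier work. Campbell~\cite{campbell} already began by setting apart the pencils with a double line. The line in Lemma~\ref{line} is the planar case of the common totally singular subspace used by Dolgachev and Duncan \cite[Section~4]{DD} to obtain normal forms for pencils of quadrics with smooth base; as they point out, its existence is a known fact about pairs of alternating forms. The description of a general pencil by the Galois action on its four base points is the idea behind the parametrisations of quartic fields and rings by Wright and Yukie~\cite{WY} and Bhargava~\cite{bhargava}. The frame argument by which we carry it out is used in \cite{ALP} over $\bF_{q^2}$. Our contribution is to combine these ideas into a short argument that covers every pencil, however degenerate. No result of these papers is assumed.

Section~\ref{pre} fixes notation and reduces the problem from solids to pencils. We show in Section~\ref{double} that the pencils with a double line form at most $6$ orbits, and in Section~\ref{nodouble} that the others form at most $4+5$. In Section~\ref{distinct} we check that the $15$ pencils in Table~\ref{reps} are inequivalent, which finishes the proof. Section~\ref{comparison} compares the argument with that of \cite{ALP}.

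\begin{table}[!ht]
\centering
\small
\begin{tabular}{lllll}
\toprule
Orbit & $f$ & $g$ & Solid & Conditions\\
\midrule
$\Omega_1$ & $(Y+Z)^2$ & $YZ$ & $(x,y,z,t,0,t)$ & \\
$\Omega_2$ & $Z^2$ & $YZ$ & $(x,y,z,t,0,0)$ & \\
$\Omega_3$ & $Y^2$ & $Z^2$ & $(x,y,z,0,t,0)$ & \\
$\Omega_4$ & $XY$ & $YZ$ & $(x,0,y,z,0,t)$ & \\
$\Omega_5$ & $XY+Z^2$ & $X^2$ & $(0,x,y,z,t,x)$ & \\
$\Omega_6$ & $XY+Z^2$ & $Z^2$ & $(x,0,y,z,t,0)$ & \\
$\Omega_7$ & $XY+Z^2$ & $(X+Y+\gamma Z)^2$ & $(x,y,z,x+\gamma y,t,y)$ & $\Tr(\gamma^{-1})=1$\\
$\Omega_8$ & $XY+Z^2$ & $(X+Z)(Y+Z)$ & $(x,y,z,t,z,y)$ & \\
$\Omega_9$ & $X(X+Y)$ & $Z(Y+Z)$ & $(x,x,y,z,t,t)$ & \\
$\Omega_{10}$ & $XY+Z^2$ & $Y(X+Y+\gamma Z)$ & $(x,y,z,y+\gamma t,t,y)$ & $\Tr(\gamma^{-1})=1$\\
$\Omega_{11}$ & $XY+Z^2$ & $YZ$ & $(x,y,z,t,0,y)$ & \\
$\Omega_{12}$ & $XY+Z^2$ & $Z(X+Y+\gamma Z)$ & $(x,y,z,t,\gamma y+z,y)$ & $\Tr(\gamma^{-1})=1$\\
$\Omega_{13}$ & $\gamma X^2+XY+Y^2$ & $\gamma X^2+XZ+Z^2$ & $(x,y,z,\gamma x+y,t,\gamma x+z)$ & $\Tr(\gamma)=1$\\
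$\Omega_{14}$ & $\gamma X^2+XY+Y^2$ & $Y^2+XZ+\gamma Z^2$ & $(x,y,\gamma x+y+\gamma t,\gamma x+y,z,t)$ & $\Tr(\gamma)=1$\\
$\Omega_{15}$ & $XY+Z^2$ & $XZ+bY^2+cZ^2$ & $(x,y,bz+cy,z,t,y)$ & $(*)$\\
\bottomrule
\end{tabular}
\caption{The pencils $\langle f,g\rangle$ and solids of \cite[Table~1]{ALP}. A solid is given by its general point $(m_{00},m_{01},m_{02},m_{11},m_{12},m_{22})$, with $x,y,z,t\in\Fq$. Condition $(*)$ is that $b\lambda^3+c\lambda+1$ is an irreducible cubic over $\Fq$.}
\label{reps}
\end{table}

\begin{table}[!ht]
\centering
\small
\begin{tabular}[t]{lll}
\toprule
Orbit & $d$ & Base type\\
\midrule
$\Omega_1$ & $1$ & $(1)$\\
$\Omega_2$ & $1$ & infinite\\
$\Omega_3$ & $2$ & $(1)$\\
$\Omega_4$ & $0$ & infinite\\
$\Omega_9$ & $0$ & $(1,1,1,1)$\\
$\Omega_{13}$ & $0$ & $(2,2)$\\
$\Omega_{14}$ & $0$ & $(4)$\\
\bottomrule
\end{tabular}
\qquad
\begin{tabular}[t]{llll}
\toprule
Orbit & $d$ & Base type & $g(1,\lambda^2,\lambda)$\\
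\midrule
$\Omega_5$ & $1$ & $(1)$ & $1$\\
$\Omega_6$ & $1$ & $(1,1)$ & $\lambda^2$\\
$\Omega_7$ & $1$ & $(2)$ & $(\lambda^2+\gamma\lambda+1)^2$\\
$\Omega_8$ & $0$ & $(1,1,1)$ & $\lambda(\lambda+1)^2$\\
$\Omega_{10}$ & $0$ & $(2,1)$ & $\lambda^2(\lambda^2+\gamma\lambda+1)$\\
$\Omega_{11}$ & $0$ & $(1,1)$ & $\lambda^3$\\
$\Omega_{12}$ & $0$ & $(2,1,1)$ & $\lambda(\lambda^2+\gamma\lambda+1)$\\
$\Omega_{15}$ & $0$ & $(3,1)$ & $\lambda(b\lambda^3+c\lambda+1)$\\
\bottomrule
\end{tabular}
\caption{Invariants of the pencils in Table~\ref{reps}. Those with $f=XY+Z^2$ are on the right.}
\label{invs}
\end{table}

\section{Preliminaries}\label{pre}

Throughout, $q$ is even, and $(X,Y,Z)=(X_0,X_1,X_2)$ are the coordinates of $\PG(2,q)$. A \emph{pencil} is a $2$-dimensional $\Fq$-space of quadratic forms in $X,Y,Z$. Two pencils are \emph{equivalent} if they lie in the same $\PGL(3,q)$-orbit, that is, if an invertible linear substitution over $\Fq$ carries one to the other.

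The points of $\PG(5,q)$ are represented by symmetric matrices $M=(m_{ij})_{0\leqslant i,j\leqslant 2}$, on which $A\in\GL(3,q)$ acts by $M\mapsto AMA^T$. Quadratic forms $f=\sum_{i\leqslant j}a_{ij}X_iX_j$ are dual to symmetric matrices under the pairing $[f,M]=\sum_{i\leqslant j}a_{ij}m_{ij}$. We have $[f,uu^T]=f(u)$ for $u\in\Fq^3$, and the matrices $uu^T$ span the symmetric matrices, so
\[
[f,AMA^T]=[f\circ A,M].
\]
Taking annihilators is therefore a bijection from pencils to solids which carries orbits to orbits, and we may work with pencils alone.

Every element of $\Fq$ is a square, so a quadratic form is the square of a linear form exactly when it has no \emph{mixed terms} $XY$, $XZ$, $YZ$. A non-zero square is called a \emph{double line}. The squares in a pencil $\cP$ form a subspace, whose vector space dimension we denote by $d(\cP)$.

The \emph{base} of $\cP$ is the set of common zeros of its members in the plane $\PG(2,\Fbar)$ over the algebraic closure. It is permuted by the map $\sigma$ that raises all coordinates to the power $q$. The \emph{base type} of $\cP$ is the cycle type of this permutation if the base is finite, and is `infinite' otherwise. Equivalent pencils have the same value of $d$ and the same base type. A \emph{frame} is a set of four points, no three collinear. Recall that any bijection between two frames is induced by a unique projectivity.

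Write $\Tr$ for the trace from $\Fq$ to $\bF_2$. The image of the additive map $s\mapsto s^2+s$ on $\Fq$ lies in $\ker\Tr$, and both subgroups have index $2$. Hence, for $c\in\Fq$,
\begin{equation}\label{trace}
s^2+s=c \text{ has a solution } s\in\Fq \iff \Tr(c)=0.
\end{equation}
Fix $\varepsilon\in\Fq$ with $\Tr(\varepsilon)=1$.

\begin{lemma}\label{binary}
Let $V$ be one of the variables $Y,Z$, and let $a,c\in\Fq$. Some substitution $X\mapsto rX+r'V$ over $\Fq$, with $r\neq0$, turns $aX^2+XV+cV^2$ into a scalar multiple of $XV$, $X^2+XV$ or $X^2+XV+\varepsilon V^2$.
\end{lemma}

\begin{proof}
If $a=0$, use $X\mapsto X+cV$. Otherwise $X\mapsto a^{-1}(X+sV)$ gives $a^{-1}\big(X^2+XV+(s^2+s+ac)V^2\big)$, and by \eqref{trace} we can choose $s$ so that $s^2+s+ac\in\{0,\varepsilon\}$.
\end{proof}

\section{Pencils containing a double line}\label{double}

\begin{lemma}\label{six}
A pencil containing a double line is equivalent to $\langle Z^2,f\rangle$, where $f$ is one of the six forms
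\[
XY,\quad X^2+XY+\varepsilon Y^2,\quad Y^2+XZ,\quad X^2,\quad XZ,\quad X^2+XZ.
\]
\end{lemma}

\begin{proof}
Take the double line to be $Z^2$. A second generator matters only up to scalars and modulo $Z^2$, so we may write it as $f=h(X,Y)+Z\ell(X,Y)$, with $h$ quadratic and $\ell$ linear.

Suppose that $h$ has an $XY$ term, and scale its coefficient to $1$. Modulo $Z^2$, the substitution $X\mapsto X+rZ$, $Y\mapsto Y+sZ$ adds $Z(sX+rY)$ to $f$, so we can make $\ell=0$. Lemma~\ref{binary} now gives one of the first two forms, since $Y\mapsto X+Y$ turns $X^2+XY$ into $XY$.

Otherwise $f=m^2+Z\ell$ with $\ell,m\in\langle X,Y\rangle$. If $\ell$ and $m$ are independent, take them as the new $X$ and $Y$ to get $Y^2+XZ$. If not, we may assume that both are multiples of $X$. Then $f=aX^2+bXZ\neq0$, and rescaling $f$ and $Z$ gives one of the last three forms.
\end{proof}

\section{Pencils containing no double line}\label{nodouble}

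We now adapt the coordinates to a different line, supplied by the next lemma (cf.\ \cite[Section~4]{DD}). Geometrically, it passes through the nuclei of the conics in the pencil.

\begin{lemma}\label{line}
For every pencil $\cP$ there are coordinates in which all members of $\cP$ are squares modulo $Z$, that is, have no $XY$ term.
\end{lemma}

\begin{proof}
For $f=\sum_{i\leqslant j}a_{ij}X_iX_j$, put $n_f=(a_{12},a_{02},a_{01})$. Since the characteristic is $2$, for $u,v\in\Fq^3$ we have
\[
f(Xu+Yv)=f(u)X^2+\det(n_f,u,v)\,XY+f(v)Y^2.
\]
The map $f\mapsto n_f$ is linear, so some $2$-dimensional subspace $\langle u,v\rangle$ contains $n_f$ for all $f\in\cP$. Take $u$ and $v$ as the first two basis vectors.
\end{proof}

In the next two lemmas, $\cP$ is a pencil with no double line, written in such coordinates. Any further change of coordinates that keeps $Z$ preserves the property in Lemma~\ref{line}.

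\subsection{Pencils with a member divisible by $Z$}

\begin{lemma}\label{four}
If $Z$ divides a non-zero member of $\cP$, then $\cP$ is equivalent to $\langle YZ,f\rangle$, where $f$ is one of the four forms
\[
Y^2+XZ,\quad XZ,\quad X^2+XZ,\quad X^2+XZ+\varepsilon Z^2.
\]
\end{lemma}

\begin{proof}
The member in question is not a square, so we may take its other linear factor as the coordinate $Y$. Choose a second generator with no $YZ$ term. It has no $XY$ term and is not a square, so after scaling it is
\[
f=XZ+aX^2+bY^2+cZ^2.
\]
If $a=0\neq b$, then $X\mapsto bX+cZ$ turns $f$ into $b(Y^2+XZ)$. If $a\neq0$, then $X\mapsto X+\sqrt{b/a}\,Y$ removes the term $bY^2$ and adds only a multiple of $YZ$, which we discard. We are left with the case $b=0$, in which Lemma~\ref{binary} gives one of the last three forms.
\end{proof}

\subsection{Pencils with no member divisible by $Z$}

\begin{lemma}\label{frame}
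If $Z$ divides no non-zero member of $\cP$, then the base of $\cP$ is a frame.
\end{lemma}

\begin{proof}
Setting $Z=0$ maps $\cP$ injectively to $\langle X^2,Y^2\rangle$, and hence onto it. Thus $\cP$ has generators
\[
X^2+Z(aX+bY+cZ),\qquad Y^2+Z(a'X+b'Y+c'Z).
\]
Here $\Delta=ab'+a'b\neq0$, as otherwise some non-zero member of $\cP$ would have no mixed terms. There is no base point on $Z=0$, so the base consists of the points $(x,y,1)$ with
\[
x^2+ax+by+c=0,\qquad y^2+a'x+b'y+c'=0.
\]
If $b=0$ then $ab'\neq0$, so there are two values of $x$, and for each of them two values of $y$. If $b\neq0$, the first equation determines $y$ from $x$, and the second becomes
\[
x^4+(a^2+bb')x^2+b\Delta x+(c^2+bb'c+b^2c')=0.
\]
This quartic has derivative $b\Delta\neq0$, so its roots are distinct. In both cases there are exactly four base points. A line through three of them would lie in every conic of $\cP$, making the base infinite.
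\end{proof}

There are five partitions of $4$, so the following lemma shows that these pencils form at most five orbits.

\begin{lemma}\label{five}
Two pencils whose bases are frames, and which have the same base type, are equivalent.
\end{lemma}

\begin{proof}
Let $B$ and $B'$ be the bases. As the cycle types agree, there is a bijection $B\to B'$ commuting with $\sigma$. It is induced by a unique projectivity $\phi$ of $\PG(2,\Fbar)$. Choose a matrix $A$ for $\phi$ with some entry equal to $1$. The matrix $A^\sigma$ obtained by raising the entries of $A$ to the power $q$ represents $\sigma\phi\sigma^{-1}$, which agrees with $\phi$ on $B$ and so equals $\phi$. Hence $A^\sigma$ is a scalar multiple of $A$, and the entry $1$ forces $A^\sigma=A$. Thus $\phi\in\PGL(3,q)$.

The quadratic forms over $\Fbar$ vanishing on a frame make up a space of dimension $2$: for the standard frame, they are the forms $aYZ+bXZ+cXY$ with $a+b+c=0$. Each of our two pencils therefore consists of all quadratic forms over $\Fq$ that vanish on its base, and so $\phi$ carries one to the other.
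\end{proof}

\section{Invariants of the fifteen representatives}\label{distinct}

The conditions in Table~\ref{reps} can be met for every even $q$. For the trace conditions, take $\gamma=\varepsilon^{\pm1}$. For $(*)$, note that the map $\lambda\mapsto\lambda^3+\lambda$ on $\Fq$ sends both $0$ and $1$ to $0$, so it misses some value $e\neq0$; take $b=c=e^{-1}$.

\begin{lemma}\label{values}
For all admissible parameters, the pencils in Table~\ref{reps} have the invariants shown in Table~\ref{invs}.
\end{lemma}

\begin{proof}
We have $d=2-\dim\langle n_f,n_g\rangle$, which is read off from the mixed terms of $f$ and $g$. It remains to find the base types.

Eight of the pencils have $f=XY+Z^2$. The zeros of this form are the points $(1,\lambda^2,\lambda)$ with $\lambda\in\Fbar$, and $(0,1,0)$. The base points therefore correspond to the distinct roots of $g(1,\lambda^2,\lambda)$, together with the $\sigma$-fixed point $(0,1,0)$ when $g$ has no $Y^2$ term, that is, when this polynomial has degree less than $4$. Table~\ref{invs} gives the factorisations, from which the base types follow. Here $\lambda^2+\gamma\lambda+1$ is irreducible over $\Fq$: put $\lambda=\gamma s$ and apply \eqref{trace}, noting that $\Tr(\gamma^{-2})=\Tr(\gamma^{-1})=1$.

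For $\Omega_1$ and $\Omega_3$ the only base point is $(1,0,0)$. For $\Omega_2$ and $\Omega_4$ the base contains a line. For $\Omega_9$ it consists of the points $(x,1,z)$ with $x,z\in\{0,1\}$.

For $\Omega_{13}$ and $\Omega_{14}$ the base consists of the four points $(1,y,z)$ satisfying $y^2+y=\gamma$ and, respectively,
\[
z^2+z=\gamma \qquad\text{or}\qquad (\gamma z)^2+\gamma z=\gamma y^2.
\]
By \eqref{trace}, $y\in\bF_{q^2}\setminus\Fq$, and so $y^q=y+1$. For $\Omega_{13}$ the same holds for $z$, giving base type $(2,2)$. For $\Omega_{14}$, the trace of $\gamma y^2$ from $\bF_{q^2}$ to $\bF_2$ is $\Tr\big(\gamma(y+y^q)^2\big)=\Tr(\gamma)=1$. Applying \eqref{trace} over $\bF_{q^2}$, we get $z\in\bF_{q^4}\setminus\bF_{q^2}$, so the base type is $(4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{test}]
By Lemmas~\ref{six} and \ref{line}--\ref{five}, there are at most $6+4+5=15$ orbits of pencils. By Lemma~\ref{values}, the value of $d$ and the base type separate all the pencils in Table~\ref{reps} except those labelled $\Omega_1$ and $\Omega_5$. These two are also inequivalent: every member of the first involves only $Y$ and $Z$, and so factorises over $\Fbar$, whereas the second contains the absolutely irreducible form $XY+Z^2$. Hence there are exactly $15$ orbits, and the table represents each of them once. The properties used to separate the orbits do not depend on the parameters, so neither does the orbit represented by a given row.

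Finally, the solid in each row is the annihilator of the pencil in that row, except that in row $\Omega_7$ the pencil must be taken with $\sqrt{\gamma}$ in place of $\gamma$. This parameter is also admissible, because $\Tr(\gamma^{-1/2})=\Tr(\gamma^{-1})$. The assertions about solids now follow from Section~\ref{pre}.
\end{proof}

\section{Comparison with the proof of Alnajjarine, Lavrauw and Popiel}\label{comparison}

The proof in \cite{ALP} sorts pencils by their number of nonsingular conics, and then by the relative position of two generators. The orbits $\Omega_{10}$, $\Omega_{12}$, $\Omega_{13}$ and $\Omega_{14}$ are treated one at a time by passing to $\bF_{q^2}$. The pencils with no singular conic are shown to form the single orbit $\Omega_{15}$ by a double count, which uses the stabilisers for $\Omega_6,\dots,\Omega_{10}$, $\Omega_{13}$ and $\Omega_{15}$. The case $q=2$ is left to a separate check by hand or by computer.

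In the proof above, Lemma~\ref{five} deals with $\Omega_9$ and $\Omega_{12},\dots,\Omega_{15}$ at once, and the other ten orbits come from the substitutions in Lemmas~\ref{six} and~\ref{four}. These reductions never require a pencil to contain a nonsingular conic, or any given number of singular ones, which is why $q=2$ needs no special care.

The paper \cite{ALP} also determines the point- and hyperplane-orbit distributions and the stabiliser of each representative. These data are not part of Theorem~\ref{main}, and we have not rederived them, although five of the stabilisers come at no cost.

\begin{remark}
Taking the two pencils to be equal in the proof of Lemma~\ref{five} shows that, if the base $B$ of a pencil is a frame, then its stabiliser in $\PGL(3,q)$ is isomorphic to the centraliser of $\sigma$ in $\Sym(B)$. For $\Omega_9$, $\Omega_{12}$, $\Omega_{13}$, $\Omega_{14}$ and $\Omega_{15}$ this gives $\Sym_4$, $C_2\times C_2$, the dihedral group of order $8$, $C_4$ and $C_3$ respectively, in agreement with \cite[Table~2]{ALP}.
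\end{remark}

\begin{thebibliography}{9}

\bibitem{thesis}
N.~Alnajjarine, \emph{Orbits of tensors over finite fields}, Ph.D. thesis, Sabanc\i\ University, 2022.

\bibitem{ALP}
N.~Alnajjarine, M.~Lavrauw and T.~Popiel, Solids in the space of the Veronese surface in even characteristic, \emph{Finite Fields Appl.} \textbf{83} (2022). Our references are to the preprint arXiv:2104.11373.

\bibitem{bhargava}
M.~Bhargava, Higher composition laws III: The parametrization of quartic rings, \emph{Ann. of Math.} \textbf{159} (2004), 1329--1360.

\bibitem{campbell}
A.~D.~Campbell, Pencils of conics in the Galois fields of order $2^n$, \emph{Amer. J. Math.} \textbf{49} (1927), 401--406.

\bibitem{dickson}
L.~E.~Dickson, On families of quadratic forms in a general field, \emph{Quart. J. Pure Appl. Math.} (1908), 316--333.

\bibitem{DD}
I.~Dolgachev and A.~Duncan, Regular pairs of quadratic forms on odd-dimensional spaces in characteristic~$2$, \emph{Algebra Number Theory} \textbf{12} (2018), 99--130.

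\bibitem{hirsch}
J.~W.~P.~Hirschfeld, \emph{Projective geometries over finite fields}, second edition, Oxford University Press, 1998.

\bibitem{WY}
D.~J.~Wright and A.~Yukie, Prehomogeneous vector spaces and field extensions, \emph{Invent. Math.} \textbf{110} (1992), 283--314.

\end{thebibliography}

\end{document}
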